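# The exact complexity of origin equivalence for two-way and tree-walking transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Muscholl, Penelle and Puppis state that containment and equivalence of nondeterministic two-way word transducers under origin semantics are PSPACE-complete. We show that this is false: both problems are EXPSPACE-complete. We extend decidability to nondeterministic tree-walking tree transducers, for which both problems are 2EXPTIME-complete. The complexity drops by one exponential under bounded ambiguity. Finally, containment modulo one fixed bounded MSO resynchronizer, also stated to be in PSPACE, is undecidable.

## 1. Previous work and new results

Equivalence of nondeterministic transducers is undecidable, even for one-way word transducers [9]. Bojańczyk [2] introduced *origin semantics*, in which each output position is tagged with the input position that produced it. The strongest results I know of for nondeterministic machines under this semantics are the following.

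- **Words.** Bose, Muscholl, Penelle and Puppis [1, Theorem 1] state that origin containment and equivalence of nondeterministic two-way transducers (2NFTs) are PSPACE-complete. They state the same bound for containment modulo a fixed bounded MSO resynchronizer [1, Corollary 17]. Later work cites these statements [4, 5], and I know of no correction.
- **Trees.** Filiot, Maneth, Reynier and Talbot [6] prove origin equivalence decidable for top-down and for MSO tree transducers. Winter [7] extends the top-down result to origins at bounded distance. Neither model subsumes 2NFTs: the first never moves backwards, and the second produces boundedly many output nodes per origin.

We treat *tree-walking transducers*, which include both 2NFTs and top-down tree transducers.

**Theorem 1.** Origin containment and origin equivalence of nondeterministic tree-walking transducers, with word or tree outputs, are

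- (a) EXPSPACE-complete on word inputs;
- (b) 2EXPTIME-complete on tree inputs.

The lower bound in (a) holds for 2NFTs with a fixed input alphabet, a one-letter output alphabet, and nonempty output on every transition.

Since PSPACE ≠ EXPSPACE, part (a) unconditionally refutes the upper bound in [1, Theorem 1] and replaces it with the optimal one. In part (b), decidability itself is new to my knowledge.

We next find conditions under which polynomial space does suffice. A transducer is *k-ambiguous* if each pair of an input and an origin-tagged output has at most k successful runs. Even for k = 1, an input may have infinitely many outputs. A transducer is *finitary* if each input has finitely many outputs. This includes functional and finite-valued transducers.

**Theorem 2.** Origin containment of T₁ in T₂ is PSPACE-complete on word inputs, and EXPTIME-complete on tree inputs, under either of these assumptions:

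- (a) T₂ is k-ambiguous for a fixed k ≥ 1, and T₁ is arbitrary;
- (b) outputs are words, and at least one of T₁, T₂ is finitary.

If k is part of the input, even in unary, the lower bounds of Theorem 1 hold.

**Theorem 3.** There is a fixed 1-bounded MSO resynchronizer R such that containment of 2NFTs modulo R is undecidable. Origin containment and equivalence of 2NFTs with common guess are also undecidable.

### The error in the earlier proof

The proof of [1, Lemma 3] keeps, for each input prefix and each pair of states of T₁, a single excursion into that prefix with a single choice of outputs. It argues that replacing an excursion by another with the same end states preserves a counterexample to containment.

This fails already on the input ab. Let T₁ have initial state s, final state f, and these transitions:

| From | Read | Output | Move | To |
|---|---|---|---|---|
| s | a | c | right | p |
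| p | b | c | left | q |
| q | a | 0 or 1 | right | p |
| p | b | c | right | f |

Let T₂ be the disjoint union of two copies of T₁, one without the output 0 and one without the output 1. A successful run of T₁ is unmatched exactly when it uses *both* excursions from q to p. Keeping only one of them loses every counterexample.

### Credit for techniques

Summarizing excursions by relations on states goes back to Shepherdson [10], and [1] applies it to silent excursions. Our local certificates are in the spirit of Vardi's treatment of two-way tree automata [11]. Counting runs to decide containment under bounded ambiguity is due to Stearns and Hunt [12] and, for trees, Seidl [13]. The lower bound combines the classical encoding of exponential-space computations [14] with the folklore ruler-sequence counter. No result of [1] is used.

## 2. Definitions

Inputs and outputs are finite trees over ranked alphabets Σ and Γ. The *kind* κ(x) of an input node x consists of its label and its child number, which is 0 for the root. The *directions* at x are "stay", "to the parent", and "to the i-th child", whenever that node exists. We write x ∼ y for adjacent nodes.

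A *tree-walking transducer* (see [8]) has a finite set of states, a set of initial states, and finitely many rules of two forms:

- *move rules* (q, κ) → (q′, d), where d is a direction;
- *output rules* (q, κ) → g(q₁, …, q_r), where g ∈ Γ has rank r ≥ 0.

Fix an input t. A *configuration* is a pair (q, x) of a state and a node. A *silent path* is a possibly empty sequence of applications of move rules. A *tagged output* is a tree over Γ in which each node also carries a node of t, its *origin*.

Runs are defined inductively. A run from (q, x) producing ν = (g, z)(ν₁, …, ν_r) consists of:

1. a silent path from (q, x) to some (p, z);
2. a rule (p, κ(z)) → g(q₁, …, q_r);
3. for each i, a run from (qᵢ, z) producing νᵢ.

A run is *successful* if it starts at the root in an initial state. Let ⟦T⟧ be the set of pairs (t, ν) produced by successful runs. *Origin containment* asks whether ⟦T₁⟧ ⊆ ⟦T₂⟧, and *origin equivalence* asks whether the two sets are equal. A *counterexample on t* is a ν with (t, ν) ∈ ⟦T₁⟧ ∖ ⟦T₂⟧.

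We write n for the total size of the instance, with ranks in unary. So there are at most n states, and at most n + 2 directions at a node.

**Words.** A word input u is the path ⊢u⊣, with root ⊢ and leaf ⊣. *Word output* means that all output letters have rank 1, except for an end symbol e of rank 0.

A 2NFT starts at position 1 of ⊢u⊣, where ⊢ is position 0. Each transition reads the current letter, outputs a word originating there, and moves one step left or right. It accepts in a final state on ⊣. The definition in [1] places the head between letters and stores the direction of the last move in the state. The two conventions translate into each other in polynomial time, preserving origins.

A 2NFT becomes a tree-walking transducer of polynomial size by producing each output word letter by letter, and producing e on ⊣ when it accepts. Output languages given by NFAs, as allowed in [1], are simulated in the same way.

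## 3. Upper bounds in Theorem 1

Let Tᵢ have states Qᵢ and initial states Iᵢ. We work in the disjoint union of the two transducers, with Q = Q₁ ⊎ Q₂. It suffices to decide containment.

### 3.1 Silent paths

Fix an input t and define the following relations on Q.

- For y = x or y ∼ x, $M_{xy}$ contains (p, q) if one move rule leads from (p, x) to (q, y).
- For y ∼ x, $E_{xy}$ contains (p, q) if some silent path from (p, x) to (q, y) visits y only at its end.
- $L_x$ contains (p, q) if some silent path leads from (p, x) to (q, x).

Compose relations from left to right. Cutting a path at its visits to x gives

$$E_{xy}=\Big(M_{xx}\cup\bigcup_{z\sim x,\ z\ne y}M_{xz}E_{zx}\Big)^{*}M_{xy},\tag{1}$$

$$L_x=\Big(M_{xx}\cup\bigcup_{z\sim x}M_{xz}E_{zx}\Big)^{*}.\tag{2}$$

In (1) we use that t is a tree: a path from z ≠ y cannot reach y before x.

The system (1) has a unique solution. Indeed, it determines $E_{xy}$ by induction on the number of nodes on x's side of the edge xy.

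For S, S₁, …, S_r ⊆ Q, define:

- $E_{xy}S$ as the set of p such that $(p,q)\in E_{xy}$ for some q ∈ S;
- $G_{x,g}(S_1,\dots,S_r)$ as the set of q for which there is a rule (p, κ(x)) → g(q₁, …, q_r) with $(q,p)\in L_x$ and qᵢ ∈ Sᵢ for all i.

### 3.2 Refutations

A *task* is a pair (ν, x) of a tagged output and an input node. Let τ(ν, x) be the set of q ∈ Q such that some run from (q, x) produces ν. The *direction* of the task points from x towards the origin of the root of ν. It is "stay" if that origin is x.

Each task has *premises*, as follows.

If ν = (g, x)(ν₁, …, ν_r), the premises are the tasks (νᵢ, x). By the definition of runs,

$$\tau(\nu,x)=G_{x,g}\big(\tau(\nu_1,x),\dots,\tau(\nu_r,x)\big).\tag{3}$$

Otherwise the direction points to a neighbour y, and the only premise is (ν, y). Every run from x producing ν visits y before its first output. Cutting at the first such visit gives

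$$\tau(\nu,x)=E_{xy}\,\tau(\nu,y).\tag{4}$$

The premise relation is well founded: either ν shrinks, or ν is unchanged and the distance to the origin of its root decreases. So every task lies in a finite set of tasks closed under premises.

An *atom at x* is a triple (x, d, S), where d is a direction at x and S ⊆ Q. The atom of a task (ν, x) with direction d is (x, d, τ(ν, x)). We use two inference rules.

- **(O)** For g of rank r, from (x, d₁, S₁), …, (x, d_r, S_r) infer $(x,\text{stay},G_{x,g}(S_1,\dots,S_r))$.
- **(M)** From (y, d′, S), where y ∼ x and d′ does not point to x, infer $(x,d,E_{xy}S)$, where d points to y.

A *derivation* is a finite sequence of distinct atoms, each inferred from earlier ones. Its *width* is the largest number of its atoms at a single node. A *refutation* is a derivation containing an atom (root, d, S) with S ∩ I₁ ≠ ∅ and S ∩ I₂ = ∅. We call such an atom a *goal*.

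**Lemma 4.** Every atom in a derivation is the atom of a task. Conversely, the atoms of any finite set of tasks closed under premises can be ordered into a derivation. Hence t has a counterexample if and only if it has a refutation.

*Proof.* The first claim is proved by induction along the derivation. For (O), apply (3). For (M), suppose that (y, d′, S) is the atom of (ν, y). Since d′ does not point to x, the origin of the root of ν lies on y's side of the edge xy. Thus (ν, y) is the premise of (ν, x), and (4) applies.

For the converse, list the tasks with premises first. By (3) and (4), the atom of each task is inferred from the atoms of its premises. Keep only the first occurrence of each atom.

Finally, ν is a counterexample exactly when the atom of (ν, root) is a goal. ∎

### 3.3 Searching for a refutation

**Lemma 5.** Given T₁, T₂ and w, one can decide whether some input has a refutation of width at most w in time $2^{\mathrm{poly}(n,w)}$. For word inputs, space poly(n, w) suffices.

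*Proof.* A *certificate* on t assigns two objects to each node x:

- a *record*, consisting of κ(x), a candidate relation $E_{xy}$ for each neighbour y, and a set $W_x$ of at most w atoms at x;
- a linear order $<_x$ on $B_x=W_x\cup\bigcup_{y\sim x}W_y$.

We require the following.

1. The candidate relations satisfy (1). By uniqueness they are then the true relations, and (2) gives $L_x$.
2. Every atom of $W_x$ is inferred from $<_x$-smaller atoms of $B_x$.
3. If x ∼ y, then $<_x$ and $<_y$ agree on $W_x\cup W_y$.
4. $W_{\rm root}$ contains a goal.

A refutation of width at most w gives a certificate by restricting its order to each $B_x$.

Conversely, take a certificate. Two finite linear orders that agree on their common elements have a common linear extension: merge them between consecutive common elements. Process the nodes of t with parents before children, maintaining one linear order that extends all orders processed so far.

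When we reach x, with parent y, the set $B_x$ meets the union of the earlier sets exactly in $W_x\cup W_y$. On this set the current order is $<_y$, which agrees with $<_x$ by condition 3. So we can merge $<_x$ into it. By conditions 2 and 4, the final order is a refutation of width at most w.

It remains to search for a tree with a certificate. The *view* of x consists of $<_x$ and the records of x and its neighbours, with nodes named by their directions from x. A view has poly(n, w) bits.

Conditions 1, 2 and 4, and the consistency of ranks and child numbers, concern one view at a time. They can be checked in space poly(n, w). Call a view satisfying them *valid*. Two views *fit* as parent and i-th child if they assign the same records to these two nodes and satisfy condition 3. An input with a certificate is exactly a finite tree of valid views that fit along every edge and whose top view has child number 0.

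Compute the least set of valid views that contains a view whenever each of its children can be given a fitting view from the set. Then check whether this set contains a view with child number 0. This takes time $2^{\mathrm{poly}(n,w)}$.

For word inputs, guess the views from ⊢ to ⊣, storing two at a time, and apply Savitch's theorem. ∎

Every derivation has width at most (n + 2)·2ⁿ. Lemmas 4 and 5 therefore give both upper bounds in Theorem 1.

**Remark.** Inputs can be restricted to a regular tree language by adding to each record the state of an accepting run of an automaton. So decidability extends to transducers whose rules test MSO properties of the current node: write the truth values of the tests into the labels, and restrict to the regular set of correctly labelled trees. This uses the fact that each input has exactly one correct labelling. Theorem 3 shows that guessed labellings behave differently.

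## 4. Lower bounds in Theorem 1

The first transducer will write a counter into its output, and the second will match every run in which the counter is wrong. A counterexample can then measure exponential distances on the input as often as it needs to.

### 4.1 Enforcing exponential distances

A *walker* is a nondeterministic tree-walking automaton with one initial state and a set of final states. Each transition moves to a neighbouring node and carries one of the signals *idle*, *tick* or *stop*. On words, walkers start and accept as 2NFTs do.

A run is *N-correct* if its sequence of signals, with the idle signals erased, belongs to $(\mathrm{tick}^{N-1}\,\mathrm{stop})^*$.

**Lemma 6.** Given a walker W and m ≥ 1 in unary, one can construct in polynomial time transducers A and B with word output such that:

- ⟦B⟧ ⊆ ⟦A⟧;
- ⟦A⟧ ⊆ ⟦B⟧ if and only if W has no $2^m$-correct accepting run on any input;
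- A is 1-ambiguous and B is m-ambiguous.

On word inputs, A and B are 2NFTs with a one-letter output alphabet and nonempty output on every transition.

*Proof.* For 1 ≤ i ≤ m, let Cᵢ be the following condition on words over {0, …, m+1}:

> After erasing all letters smaller than i, the word belongs to $(i\cdot\{i+1,\dots,m+1\})^*$.

A complete DFA with three states checks Cᵢ. All these conditions ignore the letter 0.

Let v be a word without zeros, with positions numbered from 1. We claim that C₁, …, C_j hold if and only if

- |v| is divisible by $2^j$, and
- for every i ≤ j, the letters greater than i occur exactly at the positions divisible by $2^i$.

For j = 0 this is trivial. If C₁, …, C_{j−1} hold, then by induction the letters that are at least j occupy exactly the multiples of $2^{j-1}$. Condition C_j says that their number is even, and that the even-numbered ones are exactly those greater than j. This proves the claim.

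Taking j = m, all conditions hold exactly when $2^m$ divides |v| and

$$v(p)=1+\max\{i\le m: 2^i\text{ divides }p\}\quad\text{for all }p.\tag{5}$$

A *coloured transition* is a transition of W together with a colour. The colour is 0 for idle, any of 1, …, m for tick, and m+1 for stop. By (5), a run of W is $2^m$-correct if and only if it can be coloured so that its colour sequence satisfies every Cᵢ.

Number the coloured transitions 1, 2, …. The transducer A simulates W. To perform coloured transition number j, it outputs $a^j$ at the current node and then moves. It ends its output when W accepts.

Consecutive transitions are performed at different nodes. Thus the maximal blocks of letters a with equal origin determine the coloured run. In particular, A is 1-ambiguous.

Let Bᵢ behave like A, also run the DFA for Cᵢ on the colours, and accept only if Cᵢ fails. Let B be the disjoint union of B₁, …, B_m. Then B is m-ambiguous and ⟦B⟧ ⊆ ⟦A⟧. Since a tagged output determines its coloured run, the pairs in ⟦A⟧ ∖ ⟦B⟧ correspond exactly to the accepting coloured runs satisfying every Cᵢ. ∎

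### 4.2 Encoding computations

Fix a one-tape exponential-space Turing machine 𝓜. For part (a), take it deterministic with an EXPSPACE-complete language. For part (b), take it alternating with a 2EXPTIME-complete language, using AEXPSPACE = 2EXPTIME [15].

We may assume that:

- every state is accepting, existential or universal, and the deterministic machine has no universal states;
- every non-accepting configuration has two successors, numbered 0 and 1 and possibly equal;
- an input is accepted exactly when it has a finite accepting computation tree.

Given an input ω, choose m polynomial in |ω| so that, with $N=2^m$, the input and the head stay within cells 1, …, N−1.

A configuration is a word C of length N−1 over a fixed alphabet Θ of tape symbols and state–symbol pairs. There are fixed functions f₀, f₁ : Θ³ → Θ such that letter i of the b-th successor of C is

$$f_b\big(C[i-1],\,C[i],\,C[i+1]\big),$$

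where C[0] and C[N] are read as blanks.

The walker's input alphabet has unary *cell letters* Θ × {0,1}, and four *separators* ⊢, #₁, #₂, ⊣ of ranks 1, 1, 2, 0. A *block* is a maximal path of cell nodes. An *encoding* is a tree satisfying the following three conditions.

**(E1)** The tree has the right form:

- ⊢ occurs exactly at the root, and no two separators are adjacent.
- Each block contains exactly one state. It is followed by ⊣, #₁ or #₂ according as this state is accepting, existential or universal.
- All bits within a block are equal. The two blocks directly below a #₂ have bits 0 and 1, respectively.
- The top block spells the initial configuration on ω, with some number of trailing blanks.

**(E2)** Every block has N−1 nodes.

**(E3)** Let x be a cell node outside the top block, labelled (θ, b), and let y be its ancestor at distance N. Then θ is $f_b$ applied to the Θ-symbols at the parent of y, at y, and at the child of y. Separators are read as blanks.

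Under (E1) and (E2), the node y in (E3) is the same tape cell as x in the preceding configuration. So an encoding exists if and only if 𝓜 accepts ω. In the deterministic case we omit #₂, and encodings are words ⊢u⊣.

**Lemma 7.** One can construct in polynomial time a walker that has an N-correct accepting run on t if and only if t is an encoding.

*Proof.* A walker can traverse a tree depth-first with finite memory, since it can read a node's child number before moving up. Our walker makes three traversals and blocks as soon as a test fails.

A *jump* is a sequence of moves with signals $\mathrm{tick}^j\,\mathrm{stop}$, where j is chosen nondeterministically and is not stored. All other moves are idle. An accepting run is N-correct exactly when all its jumps have length N, so we only need to analyse such runs.

*The first traversal checks (E1).* Each block is read consecutively on the way down, so O(|ω| + 1) states suffice.

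*The second traversal checks (E2).* On first reaching a separator x other than the root, the walker jumps upwards. It requires the jump to end exactly at the first separator it meets. This holds if and only if the block above x has N−1 nodes. The walker remembers the child through which it arrived, re-enters that child, and descends idly to the next separator. This separator is x, and the traversal resumes.

*The third traversal checks (E3).* On first reaching a cell node x outside the top block, the walker stores its label and jumps upwards to y. Since (E1) and (E2) hold, it passes exactly one separator, and it remembers the child through which it reached that separator. It reads the three symbols around y using idle moves, tests (E3), and returns to y. It then jumps downwards, taking the remembered child at the separator. This jump ends at x, and the traversal resumes.

On words, add an initial idle move to ⊢ and a final idle walk to ⊣. ∎

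Apply Lemma 6 to this walker. We obtain

$$\mathcal M\text{ does not accept }\omega\iff[\![A]\!]\subseteq[\![B]\!]\iff[\![A]\!]=[\![B]\!].$$

Both EXPSPACE and 2EXPTIME are closed under complement. This completes the proof of Theorem 1. Since A is 1-ambiguous and B is m-ambiguous, it also proves the last sentence of Theorem 2.

## 5. Proof of Theorem 2

By Lemmas 4 and 5, the upper bounds follow once we show that refutations of polynomial width suffice.

### 5.1 Bounded ambiguity

**Lemma 8.** If T₂ is k-ambiguous and t has a counterexample, then t has a refutation of width at most $n(n+2)(n+1)^k$.

*Proof.* **Step 1: counting.** For q ∈ Q₂, define integers $c_q(\nu,x)$ by the counting versions of (3) and (4), respectively:

$$c_q(\nu,x)=\sum_{p:\,(q,p)\in L_x}\ \ \sum_{(p,\kappa(x))\to g(q_1,\dots,q_r)}\ \prod_{i=1}^r c_{q_i}(\nu_i,x),$$

$$c_q(\nu,x)=\sum_{q':\,(q,q')\in E_{xy}}c_{q'}(\nu,y).$$

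By induction, $c_q(\nu,x)>0$ if and only if q ∈ τ(ν, x).

Also by induction, $c_q(\nu,x)$ is at most the number of runs from (q, x) producing ν. To see this, fix one witnessing silent path for each pair in $L_x$ or $E_{xy}$. Different choices of a summand and of subruns then give different runs. In the first case, this is because a run determines its first output rule and its subruns. In the second, a run determines its state at the first visit to y and its continuation from there.

Consequently

$$s(\nu)=\sum_{q\in I_2}c_q(\nu,\mathrm{root})$$

lies in {0, …, k}, and it is zero exactly when (t, ν) ∉ ⟦T₂⟧.

**Step 2: a linear test for rejection.** Add a coordinate $c_*=1$. We regard it as the product of the $*$-coordinates of the premises. In both recurrences, the vector $c(\nu,x)\in\mathbb Q^{Q_2\cup\{*\}}$ is now a multilinear function of the vectors of the premises. This function depends only on (x, g), or only on (x, y).

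Put $h(\nu,x)=c(\nu,x)^{\otimes k}$. This is the vector of all products of k coordinates, and its dimension is at most $(n+1)^k$. When such a product is expanded by the recurrence, each term contains exactly k coordinates from each premise. Thus h is also a multilinear function of the h-vectors of the premises.

The polynomial $\prod_{j=1}^k\big(j\,c_*-\sum_{q\in I_2}c_q\big)$ is homogeneous of degree k. So there is a linear form λ with

$$\lambda\big(h(\nu,\mathrm{root})\big)=\prod_{j=1}^k\big(j-s(\nu)\big).$$

By Step 1, this value is nonzero exactly when (t, ν) ∉ ⟦T₂⟧.

**Step 3: choosing bases.** An *item* is a triple (q, ν, x) with q ∈ Q₁ ∩ τ(ν, x). Its *vector* is h(ν, x). Its *class* consists of q, x, and the direction of (ν, x). By (3) and (4), the items are generated by the following operations.

- If $q\in G_{x,g}(\{q_1\},\dots,\{q_r\})$, then from items (qᵢ, νᵢ, x) form the item (q, (g,x)(ν₁, …, ν_r), x).
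- If $(q,q')\in E_{xy}$, then from an item (q′, ν, y) whose direction does not point to x form the item (q, ν, x).

Whether an operation applies, and the class of its result, depend only on the classes of its arguments. For each operation, the vector of the result is a fixed multilinear function of the vectors of the arguments.

Start with K = ∅. Whenever an operation applied to items of K gives an item whose vector is outside the span of the vectors of the K-items of its class, add that item to K. This process terminates, with at most $(n+1)^k$ items in each class.

We claim that the vector of every item lies in the span of the vectors of the K-items of its class. Use induction on the generation of the item. Express each argument's vector using K-items of that argument's class, and expand by multilinearity. We get a linear combination of vectors of results of the same operation applied to items of K. Each of these lies in the required span, because the process has terminated.

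A counterexample ν gives an item (q, ν, root) with q ∈ I₁ on whose vector λ is nonzero. By the claim, λ is nonzero on the vector of some (q, ν′, root) ∈ K. So ν′ is also a counterexample.

The tasks underlying K are closed under premises, and there are at most n(n + 2) classes at each node. Lemma 4 now gives a refutation of the stated width. ∎

### 5.2 Finitary transducers

**Lemma 9.** Suppose outputs are words and T₁ or T₂ is finitary. If t has a counterexample, it has a refutation of width at most n(n + 3).

*Proof.* With word output, a run is a path in the finite graph of configurations on t, followed by the output of e.

Suppose a successful run produces ν and has at most ℓ occurrences of configurations at each node. Consider a task (ν′, x) in the closure of (ν, root) under premises. Here ν′ is a suffix of ν. The node x lies on the shortest path from the origin of the preceding letter (or from the root, if ν′ = ν) to the origin of the first letter of ν′. So the run is at x at some moment when exactly ν′ remains to be produced. The closure therefore has at most ℓ tasks at x.

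By Lemma 4, it suffices to find a counterexample produced by a run with ℓ ≤ n(n + 3).

Call a cycle of configurations *productive* if it outputs a letter and lies on a successful run. A finitary transducer has no productive cycle. If there is no productive cycle, every tagged output is produced by a run that repeats no configuration. Such a run visits each node at most n times.

If T₁ has no productive cycle on t, we are done with ℓ = n.

Otherwise T₁ is not finitary, so T₂ is. Every output of T₂ then has at most n letters with any given origin. Take a simple productive cycle of T₁. Reach it from an initial configuration by a simple path, traverse it n + 1 times, and finish by a simple path. This run visits each node at most n(n + 3) times. Its output has at least n + 1 letters with the same origin, so it is a counterexample. ∎

### 5.3 Matching lower bounds

Use the construction of Section 4.2 with a polynomial-space machine, so that N is polynomial. The walker can now count the length of each jump in its states, and it becomes deterministic.

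Let T₁ simulate it and output the empty word on acceptance. Let T₂ have no successful run. Both transducers are 1-ambiguous and finitary, and containment holds exactly when the machine does not accept. This gives PSPACE-hardness on words. Since APSPACE = EXPTIME [15], it gives EXPTIME-hardness on trees. Theorem 2 follows. ∎

## 6. Proof of Theorem 3

We recall the case of [1, Definitions 11, 12 and 14] that we need. It has one input parameter I and one output parameter O, and the fourth component δ of the resynchronizer is "true".

Such a resynchronizer R consists of MSO formulas α(I) on the input, β(O) on the output, and $\gamma_{g,b}(I,y,z)$ on the input, for g ∈ Γ and b ∈ {0,1}. It relates two tagged pairs σ, σ′ with the same input and output words if there are sets I of input positions and O of output positions such that:

- α(I) and β(O) hold;
- $\gamma_{g,b}(I,y,z)$ holds for every output position, where g is its letter, b records whether it belongs to O, and y, z are its origins in σ, σ′.

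The resynchronizer is *1-bounded* if, for each input and all I, g, b, z, at most one y satisfies $\gamma_{g,b}(I,y,z)$. We write $T_1\subseteq_R T_2$ if for every σ′ ∈ ⟦T₁⟧ there is σ ∈ ⟦T₂⟧ such that R relates σ to σ′.

**The resynchronizer.** Take Σ = {a} and Γ = {0,1}². Read the letter (r, s) as "read r, write s". A word (r₁,s₁)…(r_ℓ,s_ℓ) is *consistent* if it is empty, or if r₁ = 0 and $r_{j+1}=s_j$ for all j < ℓ. Consistency is a regular property. Define R as follows:

- α(I) says that I is a singleton;
- β(O) says that the subword at the positions of O is inconsistent;
- $\gamma_{g,1}$ is y = z ∧ y ∈ I, and $\gamma_{g,0}$ is y = z ∧ y ∉ I.

This resynchronizer is 1-bounded. Call a tagged pair *faulty* if, for some input position, the output letters originating there form an inconsistent word. The formulas γ leave all origins unchanged, and they force O to be the set of output positions with origin in I. Thus, for pairs with no origin on an endmarker, R relates σ to σ′ exactly when σ = σ′ and σ is faulty.

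**The reduction.** Let 𝓜 be a deterministic Turing machine with a one-sided tape over {0,1}, whose head moves at every step. It is undecidable whether such a machine reaches its halting state from the all-zero tape.

Define a 2NFT T with the states of 𝓜. In a non-halting state q, on the letter a, it guesses a bit r and looks up the instruction (q, r) ↦ (s, q′, d). It outputs (r, s), moves in direction d, and enters q′. In non-halting states it blocks on the endmarkers. In the halting state it walks silently to ⊣ and accepts.

If 𝓜 halts, correct guesses on a long enough input give a pair in ⟦T⟧ that is not faulty.

Conversely, take a successful run whose pair is not faulty. Each guessed bit equals the bit last written at that position, or 0 on a first visit. By induction on time, the run follows the true computation of 𝓜. So 𝓜 halts.

Therefore $T\subseteq_R T$ if and only if 𝓜 does not halt. This proves the first assertion and refutes [1, Corollary 17]. The displayed equivalence before that corollary replaces "for some annotation of the input" by "for every annotation", which is not valid.

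**Common guess.** A 2NFT with common guess [3] first chooses a labelling of its input over a finite alphabet, and then runs on the labelled input. The labelling is not part of the resulting pair.

Let T′ guess a marking and check silently that exactly one position is marked. It then simulates T, and accepts only if the letters output at the marked position form an inconsistent word. Then ⟦T′⟧ is the set of faulty pairs of ⟦T⟧. Each of ⟦T⟧ ⊆ ⟦T′⟧ and ⟦T⟧ = ⟦T′⟧ therefore holds exactly when 𝓜 does not halt. ∎

## References

1. S. Bose, A. Muscholl, V. Penelle, G. Puppis. Origin-equivalence of two-way word transducers is in PSPACE. FSTTCS 2018. Numbering follows arXiv:1807.08053.
2. M. Bojańczyk. Transducers with origin information. ICALP 2014.
3. M. Bojańczyk, L. Daviaud, B. Guillon, V. Penelle. Which classes of origin graphs are generated by transducers? ICALP 2017.
4. S. Bose, S. N. Krishna, A. Muscholl, G. Puppis. One-way resynchronizability of word transducers. FoSSaCS 2021; arXiv:2101.08011.
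5. D. Kuperberg, J. Martens. Regular resynchronizability of origin transducers is undecidable. MFCS 2020; arXiv:2002.07558.
6. E. Filiot, S. Maneth, P.-A. Reynier, J.-M. Talbot. Decision problems of tree transducers with origin. *Information and Computation*, 2018.
7. S. Winter. Decision problems for origin-close top-down tree transducers. MFCS 2021; arXiv:2107.02591.
8. J. Engelfriet, K. Inaba, S. Maneth. Linear-bounded composition of tree-walking tree transducers: linear size increase and complexity. *Acta Informatica* 58, 2021.
9. T. V. Griffiths. The unsolvability of the equivalence problem for Λ-free nondeterministic generalized machines. *J. ACM* 15, 1968.
10. J. C. Shepherdson. The reduction of two-way automata to one-way automata. *IBM J. Res. Dev.* 3, 1959.
11. M. Y. Vardi. Reasoning about the past with two-way automata. ICALP 1998.
12. R. E. Stearns, H. B. Hunt III. On the equivalence and containment problems for unambiguous regular expressions, regular grammars and finite automata. *SIAM J. Comput.* 14, 1985.
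13. H. Seidl. Deciding equivalence of finite tree automata. *SIAM J. Comput.* 19, 1990.
14. A. R. Meyer, L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. SWAT 1972.
15. A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. *J. ACM* 28, 1981.
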